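# Infinitely many stationary localized states due to linear and modified nonlinear site energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary localized (SL) states of unit norm are counted, without a trial function, for two chains with linear and modified nonlinear site energies. For the chain in which the two kinds of site alternate, a maximum of six states had been reported. We prove that this chain has infinitely many inequivalent SL states for every linear site energy and every nonzero nonlinear strength, however weak. The main step is a proof that its broad solitons have no translational zero mode, although their pinning is exponentially small. For one linear impurity next to one modified nonlinear impurity, we prove that the number of states is generically one, three or five, and that five is attained.

PACS numbers: 71.55.-i, 72.10.Fk

## I. INTRODUCTION

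An exciton in a chain can be trapped by a static defect or by the lattice distortion that it creates itself. When the lattice oscillators are fast and coupled to their neighbors, both effects are described by the modified discrete nonlinear Schrödinger equation [1,2]

$$i\dot C_n=\epsilon_nC_n+C_{n+1}+C_{n-1}+\chi_n\left(|C_{n+1}|^2+|C_{n-1}|^2+2|C_n|^2\right)C_n. \tag{1}$$

An SL state is a solution $C_n=\phi_ne^{-iEt}$ with real $E$ and $\sum|\phi_n|^2=1$. States that differ by a constant phase, or by a translation that preserves the chain, are counted once.

Gupta and Lee [3] studied two such systems with exponential trial functions. They found at most five SL states for a pair of impurities, one linear and one nonlinear, and at most six when the two kinds of site alternate. For the alternating chain with the ordinary cubic nonlinearity they found at most nine [4]. The calculation of Ref. [3] starts from

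$$H=\sum_n\left[{\rm Re}\,(C_nC_{n+1}^*)+\frac{\epsilon_n}{2}|C_n|^2+\frac{\chi_n}{4}\left(|C_{n+1}|^2+|C_{n-1}|^2+2|C_n|^2\right)|C_n|^2\right]. \tag{2}$$

The equation $i\dot C_n=2\,\partial H/\partial C_n^*$ differs from Eq. (1) when $\chi_n$ is not uniform. For the alternating chain we treat both versions.

Much is known rigorously about related models. States with several peaks exist at strong nonlinearity [5], and periodic chains with on-site nonlinearity have gap solitons of prescribed frequency [6]. Distant copies of a soliton can be joined if the soliton is nondegenerate, that is, if the linearized stationary equation has no localized solution [7]. Ackermann and Weth [8] did this at prescribed norm for the continuum equation with a periodic potential. They assume nondegeneracy in general and verify it in a semiclassical limit. We take from them the idea of sharing the norm among many peaks.

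These results do not determine the number of unit-norm states at weak nonlinearity. The peaks are then broad, and a broad soliton is degenerate to all algebraic orders because it can almost be translated freely. For the uniform cubic chain, Jenkinson and Weinstein [9] constructed broad solitons in Fourier space and bounded their pinning energy from above by an exponentially small quantity. The corresponding eigenvalue has been found by exponential asymptotics [10]. What is needed here is a proof that the pinning does not vanish. This depends on the nonlinearity, since it does vanish in the Ablowitz–Ladik lattice [11].

We express the leading pinning coefficient as an umklapp integral over a single Brillouin zone and prove that it is positive. The convolution equation that arises is a real-variable counterpart of the Borel-transformed equations used for separatrix splitting by Hakim and Mallick [12] and by Gelfreich and Sauzin [13]. The latter authors proved that the splitting constant of the Hénon map is nonzero. Our argument requires neither an area-preserving map nor a Hamiltonian.

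Section II solves the two-impurity problem. Section III proves the main result, for the alternating chain. Section IV is a summary.

## II. CHAIN WITH ONE LINEAR AND ONE MODIFIED NONLINEAR IMPURITY

Take $\epsilon_n=\epsilon\delta_{n,0}$ and $\chi_n=\chi\delta_{n,1}$ in Eq. (1), with $\epsilon\chi\ne0$. A localized solution must have $E=\zeta+1/\zeta$ with $\zeta$ real and $|\zeta|>1$. Its tails are $\phi_n=\zeta^n\phi_0$ for $n\le0$ and $\phi_n=\zeta^{1-n}\phi_1$ for $n\ge1$. With $v=\zeta-\epsilon$, the equation at site 0 and the normalization give

$$\phi_1=v\phi_0,\qquad |\phi_0|^2=\frac{1-\zeta^{-2}}{1+v^2}. \tag{3}$$

The equation at site 1 becomes

$$W(\zeta)\equiv\zeta^4(\zeta v-1)(1+v^2)-\chi v(\zeta^2-1)\left[\zeta^2+(2\zeta^2+1)v^2\right]=0. \tag{4}$$

The SL states thus correspond one to one to the real roots, with $|\zeta|>1$, of a monic polynomial of degree eight.

First, $W(\pm1)=\mp\epsilon\,[1+(1\mp\epsilon)^2]$. An odd number of roots, counted with multiplicity, therefore lies in $(-1,1)$.

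Second, $W(0)=-\chi\epsilon^3\neq0$, and the first term of Eq. (4) is $O(\zeta^4)$. Hence

$$\ln\frac{W(\zeta)}{W(0)}=-\frac{3\zeta}{\epsilon}+\left(1-\frac1{2\epsilon^2}\right)\zeta^2+O(\zeta^3),$$

so the eight roots satisfy

$$\sum_j\zeta_j^{-1}=\frac3\epsilon,\qquad \sum_j\zeta_j^{-2}=\frac1{\epsilon^2}-2. \tag{5}$$

If all were real, the Cauchy–Schwarz inequality would give $9/\epsilon^2\le8/\epsilon^2-16$, which is false. There is therefore a nonreal pair, and the number of real roots with $|\zeta|>1$ is 1, 3 or 5.

Now let $\chi=t\epsilon$ with fixed $t\in(1/2,1)$, and let $\epsilon\to+\infty$. At fixed $v$,

$$\epsilon^{-5}W(\epsilon+v)\to v\left[(1-t)-(2t-1)v^2\right]. \tag{6}$$

This cubic takes the signs $+,-,+,-$ as $v$ increases. Since $W(1)<0$ and $W(+\infty)>0$, the polynomial changes sign five times on $(1,\infty)$. We have proved the following.

**Result 1.** *For $\epsilon\chi\ne0$, Eq. (1) with the two impurities has one, three or five SL states, counted with their multiplicities as roots of Eq. (4). There are exactly five distinct states when $\chi/\epsilon$ is fixed in $(1/2,1)$ and $\epsilon$ is large enough.*

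The maximum agrees with Ref. [3], but the phase diagram does not. An even number of distinct states occurs only on critical lines. Moreover, a state with $\phi_1=\pm\phi_0$ requires $W(\epsilon\pm1)=0$, so each such state exists for at most one $\chi$ at given $\epsilon$.

## III. CHAIN WITH ALTERNATING LINEAR AND MODIFIED NONLINEAR SITE ENERGIES

The substitution $\phi_n\to(-1)^n\phi_n$ reverses the signs of $E$, $\epsilon$ and $\chi$, so we may take $\chi>0$. We label the sites so that the nonlinear ones are even and put $u=\sqrt\chi\,\phi$. Real SL states are the solutions of

$$\begin{aligned}Eu_m-u_{m+1}-u_{m-1}&=\left[2u_m^2+a(u_{m+1}^2+u_{m-1}^2)\right]u_m&&(m\text{ even}),\\(E-\epsilon)u_m-u_{m+1}-u_{m-1}&=c\,(u_{m+1}^2+u_{m-1}^2)u_m&&(m\text{ odd}),\end{aligned} \tag{7}$$

with $\sum u_m^2=\chi$. We treat three models together:

- $(a,c)=(1,0)$ is Eq. (1).
- $(a,c)=(\frac12,\frac12)$ is generated by the Hamiltonian (2).
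- $(a,c)=(0,0)$ is the model of Ref. [4], with $\chi$ rescaled.

### A. Equations in the Brillouin zone

We place $E$ just above a band edge $E_0$, at a distance measured by a small $h>0$. The edge depends on $\epsilon$ and is labeled by a sign $s$.

- For $\epsilon\le1$ we use the top of the upper band. We set $s=1$, $r=(\epsilon+\sqrt{\epsilon^2+16})/4$, $E_0=2r$, $E(E-\epsilon)=4+4h^2$ and $\tau(k)=2\cos k$. Note that $0<r<\sqrt2$ and $E_0-\epsilon=2/r$.
- For $\epsilon>1$ we use the top of the lower band. We set $s=-1$, $r=0$, $E_0=0$, $E(E-\epsilon)=-4h^2$ and $\tau(k)=-2\sin k$.

Let $B=[-\pi/2,\pi/2]$. Write $u_m=\int_BX(k)e^{ikm}dk$ for even $m$ and $u_m=\int_BY(k)e^{ikm}dk$ for odd $m$, with an additional factor $i^m$ when $s=-1$. We call $\Phi=(X,Y)$ symmetric if $X(-k)=X(k)$ and $Y(-k)=sY(k)$. A real symmetric $\Phi$ gives a real $u$.

Functions on $B$ are extended by zero, and $*$ denotes convolution on $\mathbb R$. Equation (7) becomes

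$$M\Phi=\mathcal PF(\Phi),\qquad M=\begin{pmatrix}E&-\tau\\-\tau&E-\epsilon\end{pmatrix}, \tag{8}$$

where

$$F_1=2X*X*X+2sa\,X*[\cos k\,(Y*Y)],\qquad F_2=2c\,Y*[\cos k\,(X*X)]. \tag{9}$$

The operator $\mathcal P$ adds the umklapp terms. For $k\in B$,

$$\mathcal PF(k)=F(k)+\sigma F(k+\pi)+\sigma F(k-\pi),\qquad\sigma={\rm diag}(1,-1).$$

Put $\rho=h+|k|$, $b=(1,r)^T$ and $\gamma=|E_0-\epsilon|/4$. Since $\det M=4s(h^2+\sin^2k)$,

$$M^{-1}=\frac{\gamma\,bb^T}{h^2+k^2}+O(1/\rho). \tag{10}$$

The error is in fact $O(1)$, except in the off-diagonal entries for $s=-1$. Those entries equal $(2\sin k/\epsilon)\,[\gamma/(h^2+k^2)+O(1)]$.

Let $f(x,y)=(2x^3+2saxy^2,\;2cx^2y)$ and $g=\gamma\,b\cdot f(b)>0$. The Fourier transform of the continuum soliton $\sqrt{2/g}\,h\,{\rm sech}(hm)$ is

$$X_0=(2g)^{-1/2}\,{\rm sech}\,\lambda k,\qquad\lambda=\frac{\pi}{2h}. \tag{11}$$

It satisfies $(h^2+k^2)X_0=gX_0*X_0*X_0$ on $\mathbb R$. Our first approximation is $\Phi_0=X_0\,\big(1,\ \tau/(E-\epsilon)\big)$, restricted to $B$.

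### B. Single-peaked solution

We need a solution with the exact decay rate $\lambda$ over the whole zone. For $\mu\ge1$ and $\mu h\le1/2$, define

$$w_j=\rho^je^{-\lambda|k|},\qquad w=\rho^{3/2}e^{-(\lambda-\mu)|k|},\qquad\|R\|=\sup_B|R|/w.$$

We work with continuous functions on $B$. Constants $C$ may depend on $\epsilon$. They do not depend on $h$, nor on $\mu$ until it has been fixed.

For $\lambda/2\le\nu\le\lambda$ and fixed $i,j\ge0$, we have

$$(\rho^ie^{-\nu|k|})*(\rho^je^{-\nu|k|})\le C\rho^{i+j+1}e^{-\nu|k|}, \tag{12}$$

$$w_j*w\le C\min(\rho,1/\mu)^{j+1}\,w\qquad(j=1,2), \tag{13}$$

$$e^{-\nu|k\pm\pi|}\le C\rho^je^{-\nu|k|}\qquad(k\in B). \tag{14}$$

In Eq. (12), the product of the exponentials equals $e^{-\nu|k|}$ between $0$ and $k$, and it decays on the scale $h$ outside that interval.

For Eq. (13), take $k\ge0$ and split $\int w_j(k-t)w(t)\,dt$ into three parts. On $0<t<k$ the integrand is at most $w(k)(h+k-t)^je^{-\mu(k-t)}$. The part $t>k$ is at most $Ch^{j+1}w(k)$. The part $t<0$ is at most $Ch^{5/2}\rho^{j-3/2}e^{-\mu k}w(k)$. Each part obeys the stated bound.

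Equation (14) follows from $|k\pm\pi|\ge|k|$ when $|k|\ge\pi/4$. For smaller $|k|$ there is a spare factor $e^{-\nu\pi/2}$.

**The residual.** Let $\mathcal G(\Phi)=M^{-1}\mathcal PF(\Phi)$. Restricting $X_0$ to $B$ changes it by $O(w_2)$. Replacing the cosines in Eq. (9) by 1 changes $F(\Phi_0)$ by $O(w_4)$, by Eq. (12). The umklapp terms are also $O(w_4)$, by Eq. (14).

For $s=1$ we have $\Phi_0=bX_0+O(w_2)$, so $\mathcal PF(\Phi_0)=f(b)\,X_0*X_0*X_0+O(w_4)$. For $s=-1$ the second component of $\Phi_0$ is $O(w_1)$. The same formula then holds for the first component of $\mathcal PF$, and the second component is $O(w_3)$. In both cases Eq. (10) and the remark after it give $\mathcal G(\Phi_0)-\Phi_0=O(w_2)$. Therefore

$$\|\mathcal G(\Phi_0)-\Phi_0\|\le C\mu^{-1/2}. \tag{15}$$

**The derivative.** Define

$$TS=\frac{3g\,X_0*X_0*S}{h^2+k^2},\qquad\ell=\frac{\gamma}{3g}\,b^TDf(b),\qquad\Pi=b\ell,$$

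and let $T_B$ be $T$ followed by restriction to $B$. Euler's relation gives $\ell b=1$, so $\Pi$ is a projection. For $\|R\|\le\delta\le1$ we claim that

$$\|D\mathcal G(\Phi_0+R)-\Pi T_B\|\le C(\mu^{-1}+\delta). \tag{16}$$

Let $\|S\|\le1$. We use $\Phi_0=bX_0+O(w_1)$, and we bound the deviation of each cosine from 1 by $C(|k|+|k_1|+|k_2|)$, where $k_1,k_2$ are the arguments of the two factors $\Phi_0$. This gives

$$DF(\Phi_0)S=Df(b)\,X_0*X_0*S+O\big(w_2*w+\rho\,(w_1*w)\big).$$

By Eqs. (10), (13) and (14), the resulting error in $D\mathcal G(\Phi_0)S$ is at most $Cw/\mu$. The terms containing $R$ are bounded by $C\delta\rho^{-2}(w_0+w)*w*w\le C\delta w$, and Eq. (14) gives the same bound for their umklapp parts. This proves Eq. (16).

**The inverse.** For small $h$ and scalar $S$ we next show that

$$\|S\|\le C\|(1-T_B)S\|\qquad\text{if}\quad\int_BkX_0S\,dk=0. \tag{17}$$

The convolution kernel of $T$ is

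$$3gX_0*X_0=\frac{3k}{\sinh\lambda k}\le\left(6|k|+\frac3\lambda\right)e^{-\lambda|k|}.$$

We split the integral as for Eq. (13) and use $6\int_0^1(1-t)t^{3/2}dt=24/35$. For $|k|\ge h$ this gives $Tw\le(24/35+Ch/|k|)\,w$. Hence $|TS|\le\frac34\|S\|w$ for $|k|\ge Kh$, with a fixed $K$.

For $|k|\le Kh$ we use the variable $\kappa=k/h$, in which $T$ is a compact operator on $L^2(d\kappa)$ that does not depend on $h$. The equation $S=TS$ is the Fourier transform of $-y''+y-6\,{\rm sech}^2x\;y=0$. Its only square-integrable solutions are the multiples of $({\rm sech}\,x)'$, which corresponds to $kX_0$. Thus $1-T$ is bounded below on the orthogonal complement of $kX_0$.

Since $TS$ is exponentially small outside $B$, it follows that

$$\|S\|_{L^2(d\kappa)}\le Ch^{3/2}\left[\|(1-T_B)S\|+o(1)\|S\|\right].$$

On $|k|\le Kh$ we have $w\ge h^{3/2}/C$, and $|TS|\le C\|S\|_{L^2(d\kappa)}$ by the Cauchy–Schwarz inequality. Combining the two ranges of $k$ gives Eq. (17).

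**The solution.** If $R$ is symmetric, $\ell R$ is even. By Eq. (17) and the Fredholm alternative, $1-\Pi T_B$ has a uniformly bounded inverse on symmetric functions. We fix $\delta$ small and then $\mu$ large. By Eqs. (15) and (16), the map

$$R\mapsto(1-\Pi T_B)^{-1}\left[\mathcal G(\Phi_0+R)-\Phi_0-\Pi T_BR\right]$$

is a contraction of the ball $\|R\|\le\delta$, with its fixed point in the interior. For all small $h$ we obtain a real symmetric solution of Eq. (8) with

$$\Phi=\Phi_0+O(w_{3/2})=bX_0+O(w_1). \tag{18}$$

It is continuous in $h$ by the implicit function theorem and the uniqueness of the fixed point. The corresponding lattice solution $U_h$ has the norm

$$\mathcal N(h)=\sum_m(U_h)_m^2=\pi\int_B|\Phi|^2dk=\frac{2(1+r^2)}{g}\,h+O(h^2). \tag{19}$$

### C. Tail of the solution in momentum space

We now show that $G_h=e^{\lambda k}\Phi$ converges on $(0,\pi/2)$ along any sequence $h\to0$. By Eq. (18), $G_h$ is uniformly bounded and tends to zero for $k<0$. For $k>0$ we have $\limsup|G_h-Ab|\le Ck$, where $A=\sqrt{2/g}$.

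The factor $e^{\lambda k}$ distributes over convolutions, and it turns the umklapp terms into $O(e^{-\lambda(\pi-2k)})$. For fixed $0<k<\pi/2$, therefore,

$$G_h=M_0^{-1}F(G_h)+o(1),$$

where $M_0$ is $M$ at $h=0$.

Let $d(k)=\limsup_{h,h'\to0}|G_h(k)-G_{h'}(k)|$, in a norm on $\mathbb R^2$ for which $\Pi$ has norm one. Since $e^{\lambda k}\Phi_0$ converges, Eq. (18) gives the first inequality below. Subtracting the equations for $h$ and $h'$, and using Eq. (10), $3gA^2=6$ and Fatou's lemma, gives the second:

$$d(k)\le Ck^{3/2},\qquad d(k)\le\frac{6+Ck}{k^2}\int_0^k(k-t)\,d(t)\,dt. \tag{20}$$

Because $24/35<1$, the supremum of $d/k^{3/2}$ over a short interval $(0,k_0)$ must vanish. Gronwall's inequality then gives $d=0$ on all of $(0,\pi/2)$.

The limit $G=(\xi,\eta)$, extended by zero, is bounded and satisfies

$$M_0G=F(G)\quad(0<k<\pi/2),\qquad G=Ab+O(k). \tag{21}$$

It is therefore continuous on this interval. The value $F(G)(k)$ involves only arguments in $(0,k)$, where all the cosines are positive.

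Write $\theta=\eta/\xi$ and

$$\Lambda(k_1,k_2)=s\cos(k_1+k_2)\,\theta(k_1)\theta(k_2).$$

For $k_1,k_2\in(0,\pi/2)$, the product-to-sum formulas give

$$\cos k_1\cos k_2\cos(k_1+k_2)\ge-\tfrac18,\qquad\sin k_1\sin k_2\cos(k_1+k_2)\le\tfrac18. \tag{22}$$

*Upper band, $s=1$.* The entries of $M_0^{-1}$ are positive, and $\xi,\eta>0$ near $k=0$. At a first zero of either function we would have $F_1>0$ and $F_2\ge0$, contradicting Eq. (21). Thus $\xi,\eta>0$ throughout.

Equation (21) also gives $F_1-rF_2=2(1+\cos k)(r\xi-\eta)$. Near $k=0$ we have $\theta<\sqrt2$. As long as $\theta\le\sqrt2$ on $(0,k)$,

$$F_1-rF_2\ge(2-r\sqrt2)\,\xi*\xi*\xi>0,$$

and so $\theta(k)<r<\sqrt2$. By continuity,

$$0<\theta<\sqrt2\qquad(0<k<\pi/2). \tag{23}$$

If $c=0$, then $\theta=r\cos k$ exactly, and Eq. (22) gives $\Lambda\ge-1/4$.

*Lower band, $s=-1$.* Equation (21) reads

$$2\eta\sin k=F_1,\qquad2\xi\sin k=\epsilon\eta+F_2.$$

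Near $k=0$ we have $F_1=A^3k^2+O(k^3)$, so $\xi,\eta>0$ there. Suppose that both are positive on $(0,k)$. Then $F_2\ge0$, so $\theta(t)\le(2/\epsilon)\sin t<2\sin t$ on that interval. Equation (22) gives $\Lambda\ge-1/2$, and hence $F_1(k)\ge(\xi*\xi*\xi)(k)>0$. It follows that $\eta(k)>0$ and $\xi(k)>0$, so there is no first zero.

We conclude that $\xi,\eta>0$ in every case, and that

$$\Lambda\ge-\tfrac12\qquad\text{if }s=-1\text{ or }c=0. \tag{24}$$

### D. Absence of a zero mode

The linearization of Eq. (7) at $U_h$ is represented by $L=M-\mathcal P\,DF(\Phi)$ on $L^2(B)$. It is an invertible operator plus a compact one. Suppose that it fails to be invertible along a sequence $h\to0$. Its transpose then has a real null vector $\Psi=(P,Q)\neq0$.

Transposing the Jacobian of Eq. (7) exchanges $a$ and $c$ in the off-diagonal entries. Therefore $\Psi=\mathcal K\Psi$, where $\mathcal K=M^{-1}\mathcal PF^\dagger(\Phi)$ and

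$$\begin{aligned}(F^\dagger\Psi)_1&=6X*X*P+2sa\,P*[\cos k\,(Y*Y)]+4sc\,X*[\cos k\,(Y*Q)],\\(F^\dagger\Psi)_2&=2c\,Q*[\cos k\,(X*X)]+4a\,Y*[\cos k\,(X*P)].\end{aligned} \tag{25}$$

In particular, $\Psi$ is continuous on $B$.

**Shape of the null vector.** Put $\ell'=\gamma\,b^TDf(b)^T/(3g)$ and $\Pi'=b\ell'$. The proof of Eq. (16) applies unchanged to $\mathcal K-\Pi'T_B$. We take $\delta$ and $1/\mu$ in Sec. III B small enough for this operator as well.

Write $\Psi=t\,kX_0b+R$ on $B$, with the number $t$ chosen so that $\int_BkX_0\,\ell'R\,dk=0$. Then

$$(1-\Pi'T_B)R=(\mathcal K-\Pi'T_B)R+t\,(\mathcal K-1)(kX_0b).$$

Since $T(kX_0)=kX_0$, Eqs. (10), (12), (14) and (18) show that $(\mathcal K-1)(kX_0b)=O(w_2)$. Equation (17) now gives $\|R\|\le C|t|$.

The symmetric part of $\Psi$ is itself a null vector and has $t=0$, so it vanishes. After normalizing to $t=1$,

$$P(-k)=-P(k),\qquad Q(-k)=-sQ(k),\qquad\Psi=kX_0b+O(w_{3/2}). \tag{26}$$

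The argument of Eq. (20), with $\Pi'$ in place of $\Pi$, shows that $e^{\lambda k}\Psi$ converges on $(0,\pi/2)$. Its limit $(p,q)$ satisfies

$$M_0\,(p,q)=F^\dagger(G)(p,q),\qquad(p,q)=Akb+O(k^{3/2}). \tag{27}$$

The same argument shows that Eq. (27) has only one bounded solution.

**An exact identity.** In the continuum, $k\Phi$ would be the translational mode. The Leibniz rule gives $DF(\Phi)(k\Phi)=kF(\Phi)$. Multiplying Eq. (8) by $k$, we find that only the umklapp terms survive:

$$L(k\Phi)=\pi\sigma\left[F(k-\pi)-F(k+\pi)\right].$$

The scalar product of the left side with $\Psi$ is zero. With the parities in Eq. (26), this gives

$$\int_B\left[P(k)F_1(\pi-k)-sQ(k)F_2(\pi-k)\right]dk=0. \tag{28}$$

This is an integral over four momenta in $B$ with $k_1+k_2+k_3+k_4=\pi$. We multiply it by $e^{\lambda\pi}=\prod_je^{\lambda k_j}$. Each of the four factors is then bounded and converges almost everywhere, with limit zero for $k_j<0$. Dominated convergence gives $\Theta=0$, where

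$$\Theta=\int_\Delta\Big\{\xi_1\xi_2\xi_3\,p_4\left[1+a\Lambda(k_1,k_2)\right]+sc\cos(k_3+k_4)\,\xi_1\xi_2\eta_3q_4\Big\}\,dk_1dk_2dk_3. \tag{29}$$

Here $\Delta=\{0<k_j<\pi/2,\ \sum_jk_j=\pi\}$, a subscript $j$ denotes the argument $k_j$, and we used $\cos(k_1+k_2)=-\cos(k_3+k_4)$. We now show that in fact $\Theta>0$.

*The models with $c=0$.* By Eq. (27), $p>0$ near $k=0$. Suppose that $p>0$ on $(0,k)$. The first component of $F^\dagger(G)(p,q)$ at $k$ is the integral of $[6+2a\Lambda(k_1,k_2)]\,\xi_1\xi_2p_3$ over $k_1+k_2+k_3=k$, and it is positive by Eq. (24). The second component is nonnegative. The first row of $M_0^{-1}$ has positive entries for both signs of $s$, so $p(k)>0$. Thus $p>0$ throughout, and Eqs. (24) and (29) give $\Theta>0$.

*The model with $a=c=1/2$.* Here $F^\dagger=DF$, so $kG$ solves Eq. (27). By uniqueness, $(p,q)=kG$. Symmetrizing Eq. (29) and using $\sum_jk_j=\pi$ gives

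$$\Theta=\frac\pi8\int_\Delta\xi_1\xi_2\xi_3\xi_4\left[2+\Lambda(k_1,k_2)+\Lambda(k_3,k_4)\right]dk_1dk_2dk_3. \tag{30}$$

For $s=-1$ the bracket is at least 1, by Eq. (24). For $s=1$ it equals $2+\cos(k_1+k_2)(\theta_1\theta_2-\theta_3\theta_4)$, which is positive by Eq. (23).

In every case we have a contradiction. Hence *there is an $h_0>0$ such that the linearization of Eq. (7) at $U_h$ is invertible on $\ell^2(\mathbb Z)$ for all $0<h\le h_0$.* We take $h_0$ small enough that $\mathcal N_*\equiv\mathcal N(h_0)>0$.

### E. Multi-peaked solutions of unit norm

The remaining step is a superposition argument of the kind used in Ref. [8]. Fix $\chi>0$ and an integer $J\ge2$ with $J\mathcal N_*>\chi$. By Eq. (19) there is an $h_1\in(0,h_0)$ with $J\mathcal N(h_1)<\chi$.

Choose signs $\sigma_j$ and even sites $m_1<\dots<m_J$ whose spacings are all at least $D$. For $h\in I=[h_1,h_0]$, put

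$$V_h=\sum_{j=1}^J\sigma_j\,U_h(\,\cdot-m_j). \tag{31}$$

Write Eq. (7) as $\mathcal F(u)\equiv\mathcal Mu-\mathcal C(u)=0$ on real $\ell^2(\mathbb Z)$, where $\mathcal C$ is the cubic part. The operator $\mathcal M^{-1}$ is bounded uniformly on $I$. The family $\{U_h:h\in I\}$ is compact in $\ell^2$, so its tails are uniformly small. Therefore $\mathcal F(V_h)\to0$ as $D\to\infty$, uniformly in $h$, the signs and the positions.

For large $D$, the derivative $\mathcal F'(V_h)$ has a uniformly bounded inverse. It has index zero, so it suffices to exclude a sequence of unit vectors $y$ with $\mathcal F'(V_h)y\to0$, $D\to\infty$ and $h\to\bar h\in I$.

Along a subsequence, each translate $y(\cdot+m_j)$ converges site by site to a null vector of the linearization at $U_{\bar h}$. This limit is zero by Sec. III D. The matrix $\mathcal C'(V_h)$ is tridiagonal, and its entries are uniformly small far from the peaks. Hence $\mathcal C'(V_h)y\to0$. It follows that $\mathcal My\to0$, which is impossible for unit vectors.

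The map $u\mapsto u-\mathcal F'(V_h)^{-1}\mathcal F(u)$ is therefore a contraction on a small ball about $V_h$. Its fixed point $u_h$ solves Eq. (7) and is continuous in $h$. As $D\to\infty$,

$$\|u_h-V_h\|_{\ell^2}\to0,\qquad\sum_m(u_h)_m^2\to J\mathcal N(h),$$

uniformly on $I$. For large $D$ the norm is thus below $\chi$ at $h_1$ and above $\chi$ at $h_0$. At some intermediate $h$ it equals $\chi$, and $\phi=u_h/\sqrt\chi$ is an SL state.

Finally, suppose that two such states coincide up to a sign and a translation. They have the same $E$, and hence the same $h$. After that sign and translation are applied, their sums (31) differ by $o(1)$ as $D\to\infty$. Centering at each peak in turn shows that, for large $D$, the positions and signs agree. Different spacings or relative signs therefore give inequivalent states. We have proved the following.

**Result 2.** *Consider the alternating chain governed by Eq. (1), by the Hamiltonian (2), or by the ordinary cubic nonlinearity. For every real $\epsilon$ and every $\chi\ne0$ it has infinitely many inequivalent SL states of unit norm. More precisely, there is an $\mathcal N_*>0$, depending only on the model and on $\epsilon\,{\rm sgn}\,\chi$, with the following property. For every integer $J\ge2$ with $J>|\chi|/\mathcal N_*$, there is a $J$-peaked SL state for each choice of relative signs and each choice of sufficiently large even spacings.*

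For each such $J$, the number of these states whose peak centers fit within $l$ sites is at least of order $l^{J-1}$ for large $l$. The total number therefore grows faster than any power of $l$.

## IV. SUMMARY

The chain with alternating linear and modified nonlinear site energies has infinitely many SL states at every point of the $\epsilon$–$\chi$ plane off the line $\chi=0$. The same holds for the ordinary cubic nonlinearity. The maxima of six and nine in Refs. [3,4] therefore count only the stationary points within the trial families used there. The proof rests on the positivity of the umklapp integral (29), which shows that all sufficiently broad solitons of the family $U_h$ are pinned to the lattice.

For two adjacent impurities in Eq. (1), the SL states are given by the roots of one polynomial of degree eight. Their number is generically odd, and its exact maximum is five.

We have not counted the states of the two-impurity version of the Hamiltonian (2), estimated $\mathcal N_*$ or the minimal spacing, or examined dynamical stability.
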